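# Fronts of the periodic nonlocal KPP equation: the exact set of speeds, uniqueness, and the Bramson-or-spike alternative

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the speeds at which the KPP equation with nonlocal dispersal in a space-time periodic habitat has a traveling front, without assuming that a principal eigenvalue exists. The set of speeds need not be a half-line. It can be bounded, it can have a gap, and it can be empty. This answers a question of Rawal, Shen and Zhang in the negative. At each missing speed above the spreading speed we construct a front of a different type, which answers a question of Coville, Dávila and Martínez. Fronts of positive speed, including the critical one, are unique and stable. When the spreading speed is positive, a front-like solution either approaches the critical fronts with Bramson's logarithmic delay, or develops spikes arbitrarily far ahead of its bulk. In dimension five and higher there are smooth periodic habitats with no transition front of any shape.

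## 1. Introduction

### 1.1 Setting

We study
$$u_t=Ku-u+uf(t,x,u),\qquad Ku(t,x)=\int_{\mathbb R^N}k(y-x)u(t,y)\,dy, \tag{1}$$
under the hypotheses (H0)–(H2) of Rawal, Shen and Zhang [RSZ]:

- The kernel $k$ is $C^1$, has integral one, is positive in the open ball $B_{r_0}$ and vanishes outside it. It need not be even.
- The function $f$ is $C^1$ for $u\ge0$ and periodic with respect to $\Gamma=T\mathbb Z\times\Lambda$, where $\Lambda$ is a rectangular lattice with cell $\mathcal C$. Also $f_u<0$, and $f(\cdot,\cdot,M)<0$ for some $M>0$.
- The zero state is unstable: $\lambda(0)>0$, with $\lambda$ defined below.

Put
$$g=f-1,\quad a=g(\cdot,\cdot,0),\quad \bar a(x)=\frac1T\int_0^Ta(t,x)\,dt,$$
$$m=\max\bar a,\quad b=m-\bar a,\quad Z=\{b=0\}.$$
For $q\in\mathbb R^N$ let $K_q=e^{q\cdot x}Ke^{-q\cdot x}$. Let $\lambda(q)$ be the spectral bound of $-\partial_t+K_q+a$ on continuous periodic functions. Then $\lambda\ge m$, and $\lambda(q)$ fails to be a principal eigenvalue exactly on the compact convex set
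$$D=\{q:\lambda(q)=m\}.$$
Equation (1) has a unique positive periodic solution $p$. Its spreading speed in the direction of a unit vector $\xi$ is $c^*=c^*(\xi)=\min_{\mu>0}\lambda(\mu\xi)/\mu$. If $m>0$, then $c^*>0$.

*Solutions* are bounded, nonnegative, measurable in $x$ and $C^1$ in $t$. *Entire* solutions are defined for all $t\in\mathbb R$. Write $z=z(t,x)=x\cdot\xi-ct$.

A **front** of speed $c$ is an entire solution such that $u\to0$ as $z\to+\infty$ and $u-p\to0$ as $z\to-\infty$, uniformly. It is **pulsating** if $u=U(z,t,x)$, where $U$ is measurable and periodic in $(t,x)$, has these limits uniformly, and $U(z+s,t,x)$ solves (1) for every $s$. This is the traveling wave of [RSZ, Definition 5.1].

### 1.2 Previous results

The following results assume that principal eigenvalues exist.

- For time-independent $f$ and even $k$, Coville, Dávila and Martínez [CDM] constructed pulsating fronts for all $c\ge c^*$.
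- For time-independent $f$ and $c>c^*$, Shen and Zhang [SZ] proved existence, stability, and uniqueness in a class with prescribed decay.
- In space-time periodic habitats, [RSZ] proved existence for $c>c^*$.

Later work includes stability under decay conditions [S], systems [BSS, LXZ], and monotone semiflow methods [FYZ, FZ]. For the current spectral theory see [VX].

Without a principal eigenvalue, [RSZ] ask whether a front exists for every $c>c^*$, and note that this is open even for time-independent $f$. The authors of [CDM] ask "whether some type of pulsating front exists". The paper [RSZ] also leaves open the critical speed, uniqueness and stability.

For local diffusion in spatially periodic media, uniqueness is due to Hamel and Roques [HR], and Bramson's delay [Br] was established in [HNRR, Sha]. The delay is known for homogeneous nonlocal equations [G], and there are partial results for periodic lattices [HW]. I know of no such result for (1) in a general periodic habitat.

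### 1.3 Results

**Theorem 1 (the set of speeds).** *The following are equivalent.*

1. *There is a front of speed $c$ in direction $\xi$.*
2. *There is a pulsating front of speed $c$ in direction $\xi$.*
3. *$c\ge c^*(\xi)$, and either $m\le0$ or $m\xi/c\notin D$.*

Let $\mathcal S(\xi)$ be the set of these speeds.

**Theorem 2 (its possible shapes).**

(a) *If $1/b\notin L^1(\mathcal C)$, then $\mathcal S(\xi)=[c^*,\infty)$. If $1/b\notin L^2(\mathcal C)$, then $c^*\in\mathcal S(\xi)$. For $\bar a\in C^2$, the first condition holds when $N\le2$ and the second when $N\le4$.*

(b) *Let $k$ be any kernel as above, and let $f=1+m-B\sum_i\sin^2(\pi x_i)-u$ with $m>0$ and $B$ large. If $N=3,4$, then for every $\xi$ we have $\mathcal S(\xi)=[c^*,c_1)$ with $c^*<c_1<\infty$. If $N\ge5$ and $m$ is small, then $\mathcal S(\xi)=\emptyset$ for every $\xi$.*

(c) *With smooth time-independent $f$ and suitable kernels, the shape $\mathcal S(\xi)=[c^*,c_1)\cup(c_2,\infty)$ with $c^*<c_1<c_2$ occurs for $N=3,4$. The shape $\mathcal S(\xi)=(c_2,\infty)$ with $c_2>c^*$ occurs for $N\ge5$.*

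**Theorem 3 (the missing speeds).** *Let $c\ge c^*$ and $c\notin\mathcal S(\xi)$. Then $Z$ is a null set, and there is a profile $U(s,t,x)$, nonincreasing in $s$ and periodic in $(t,x)$, with the following properties.*

- *Each $U(z+s,t,x)$ is a continuous entire solution.*
- *$U\to p$ uniformly as $s\to-\infty$.*
- *$U\to0$ as $s\to+\infty$, uniformly for $x$ bounded away from $Z$.*
- *For $x\in Z$, the limit $U(+\infty,\cdot,x)$ is a positive periodic solution of $\omega'=\omega g(t,x,\omega)$.*

For $c\ge c^*$, let $\mu_c$ be the least positive root of $\lambda(\mu\xi)=c\mu$. Call $c$ **regular** if $c\mu_c>m$.

If $m>0$, then $c\mu_c=m$ exactly when $m\xi/c\in D$, so $\mathcal S(\xi)$ is the set of regular speeds. If $m\le0$, every $c\ge c^*$ is regular except possibly $c=c^*\le0$. This is clear for $c>0$. For $c^*<c\le0$, convexity gives $\nu>\mu_c$ with $m\le\lambda(\nu\xi)<c\nu\le c\mu_c$.

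**Theorem 4 (uniqueness and stability).** *Let $c$ be regular, let $\mu=\mu_c$, and let $\phi$ be the principal eigenfunction for $q=\mu\xi$.*

(a) *There is a continuous pulsating profile $U_c$, nonincreasing in $s$. As $s\to+\infty$, uniformly, $U_c\sim e^{-\mu s}\phi$ if $c>c^*$, and $U_c\sim se^{-\mu s}\phi$ if $c=c^*$.*

(b) *Let $u$ be any entire solution that tends to $0$ uniformly as $z\to+\infty$. Then, outside a null set of $x$, either $u=0$ or $u=U_c(z+s,t,x)$ for a constant $s$. If $u$ is continuous, this holds everywhere.*

(c) *If a solution satisfies $\liminf_{x\cdot\xi\to-\infty}u(0,x)>0$ and $u(0,x)/U_c(x\cdot\xi,0,x)\to1$ as $x\cdot\xi\to+\infty$, then $\sup_x|u-U_c(z,t,x)|\to0$ as $t\to\infty$.*

Part (b) assumes no periodicity, monotonicity or decay rate.

A datum is **front-like** if it is uniformly continuous, vanishes for $x\cdot\xi\gg1$, and is bounded away from zero for $x\cdot\xi\ll-1$. When $m>0$, Lemma 6 provides a constant $\delta_0>0$ depending only on the equation. A solution **has spikes** if there are times $t_n$ and points $x_n\in Z$ with
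$$u(t_n,x_n)\ge\delta_0,\qquad \int_{B_n(x_n)}u(t_n,y)\,dy\to0 .$$
Such a solution is not uniformly continuous, and its transition zone has unbounded width.

**Theorem 5 (the Cauchy problem).** *Let $u$ have a front-like datum.*

(a) *Suppose $c^*$ is regular, and put*
$$\hat z=x\cdot\xi-c^*t+\frac{3}{2\mu_{c^*}}\log t.$$
*There is $C$ such that, for every $R$,*
$$\lim_{t\to\infty}\ \sup_{x_0\in\mathbb R^N}\ \inf_{|s|\le C}\ \sup_{x\in B_R(x_0)}|u(t,x)-U_{c^*}(\hat z+s,t,x)|=0 .$$

(b) *If $c^*\notin\mathcal S(\xi)$, then $u$ has spikes.*

**Theorem 6 (habitats without transition fronts).** *Suppose $\mathcal S(\xi)=\emptyset$ for all $\xi$. Then every entire solution other than $p$ that is not a.e. zero has spikes. So does every solution with a nonzero continuous compactly supported datum. In particular, $0$ and $p$ are the only uniformly continuous entire solutions, and no transition front in the sense of Berestycki and Hamel [BH] connects them.*

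Theorems 4 and 5 leave out one case: a nonregular speed $c=c^*\le0$. There we prove existence only.

The constructions at regular speeds use standard barriers, and the first assertion of Theorem 2(a) rests on a known eigenvalue criterion (see [CDM]). To my knowledge, the obstruction in Theorem 1, the remaining assertions of Theorem 2, and Theorems 3, 4(b), 5 and 6 are new.

**The mechanism.** A point of $Z$ amplifies immigrants at rate $m$. If the population there is small ahead of the front, then $e^{-mt}Ku$ is integrable in time. Its integral is a strict subsolution of the threshold eigenvalue problem, and this forces $\lambda(m\xi/c)>m$.

That a localized region of fast growth can destroy KPP fronts was discovered by Nolen, Roquejoffre, Ryzhik and Zlatoš [NRRZ] for local diffusion; see [AP] for almost periodic media. Laplace transforms of nonlocal fronts appear in [CC, CDM]. Our uniqueness proof uses the binomial argument behind ratio limit theorems for random walks (cf. [CE]). The barriers in Section 5 follow the moving-boundary idea of [HNRR].

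## 2. Preliminaries

We write $\lesssim$, $\gtrsim$, $\asymp$ for inequalities up to positive constants. Let $S(t)$ be the solution operator, from time $0$, of
$$u_t=Ku+au, \tag{2}$$
and let $\Phi_q(t)=e^{q\cdot x}S(t)e^{-q\cdot x}$ act on periodic functions. We use the following published facts.

- **(F1)** $\Phi_q(T)$ has spectral radius $e^{\lambda(q)T}$, and $\lambda(q)\ge m$ [RS, Proposition 3.10].
- **(F2)** If $\lambda(q)>m$, it is an isolated, algebraically simple eigenvalue with a positive eigenfunction [RSZ, Proposition 3.1 and Theorem 3.1]. Both therefore depend analytically on $q$.
- **(F3)** Every solution with $\inf u(0,\cdot)>0$ satisfies $u-p\to0$ uniformly. This is [RS, Theorem E] and comparison with constant data.
- **(F4)** For front-like data, $u-p\to0$ uniformly on $\{x\cdot\xi\le ct\}$ if $c<c^*$, and $u\to0$ uniformly on $\{x\cdot\xi\ge ct\}$ if $c>c^*$. If $\inf_\xi c^*(\xi)>0$, data bounded below on a ball give $u-p\to0$ locally uniformly [RSZ, Theorems 4.1 and 4.2].

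Sub- and supersolutions are locally Lipschitz in $t$. The comparison principle holds whenever the positive part of their difference is bounded, by Gronwall's inequality.

Write (1) as $u_t=Ku+au-\mathcal N$, where $\mathcal N=u(a-g(u))\asymp u^2$. For $y_1\ge y_2\ge0$,
$$y_1g(y_1)-y_2g(y_2)\le(y_1-y_2)\,g(y_1-y_2)\le a\,(y_1-y_2). \tag{3}$$
If $u_1,u_2$ are solutions and $0<\kappa\le1$, then $\kappa u_1$ is a subsolution of (1). Hence, by (3), *$(\kappa u_1-u_2)_+$ is a subsolution of (2).*

**Lemma 1 (Harnack inequality).** *If $u\ge0$ and $u_t\ge Ku-C_0u$, then for $1/R\le s\le R$,*
$$u(t+s,x)\ge C^{-1}\int_{B_R(x)}u(t,y)\,dy,\qquad C=C(k,C_0,R).$$

*Proof.* Iterating Duhamel's formula gives $u(t+s)\ge e^{-C_0s}s^nK^nu(t)/n!$. For large $n$, the kernel of $K^n$ is bounded below on $B_R$. ∎

**Lemma 2.** *Given $\sigma,\epsilon>0$ and a bound on the solution $u$, there are $\tau,R$ such that $u(t-\tau,\cdot)\ge\sigma$ on $B_R(x)$ implies $|u-p|(t,x)\le\epsilon$.*

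*Proof.* Restart at time $t-\tau$ from $\max(u,\sigma)$. By (F3), the new solution is within $\epsilon/2$ of $p$ at time $t$ if $\tau$ is large. It differs from $u(t,x)$ by at most $Ce^{C\tau}(e^{\tau K}1_{B_R(x)^c})(x)$, which tends to $0$ as $R\to\infty$. ∎

Given a continuous $F(t,x)$ with $0\le F\le M$, consider for each $x$ the ODE
$$y'=F(t,x)+yg(t,x,y). \tag{4}$$
Its solutions started at time $-n$ from $0$ and from $M$ converge monotonically to the least and greatest entire solutions $y_-\le y_+$ with values in $[0,M]$. As functions of $(t,x)$, $y_-$ is lower semicontinuous and $y_+$ is upper semicontinuous. Moreover,
$$y_-(t,x)\le\int_{-\infty}^te^{\int_s^ta(\cdot,x)}F(s,x)\,ds. \tag{5}$$

**Lemma 3.** *If $\bar a(x)\le0$, or if $\inf_t y_-(t,x)>0$, then $y_-(\cdot,x)=y_+(\cdot,x)$.*

*Proof.* In the first case, (3) shows that $Y=(y_+-y_-)e^{-\int_0^t(a-\bar a)}$ satisfies $Y'\le-Y^2/C$. In the second, $Y=\log(y_+/y_-)$ satisfies $Y'\le-Y/C$. In both cases $Y$ is nonnegative and bounded on $\mathbb R$, so it vanishes. ∎

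Periodization gives $\int e^{q\cdot x}S(t)1_{\mathcal C}\,dx\asymp\int_{\mathcal C}\Phi_q(t)1\,dx$, and
$$\lambda(q)=\lim_{t\to\infty}\frac1t\log\int_{\mathcal C}\Phi_q(t)1\,dx=\lim_{t\to\infty}\frac1t\log\int e^{q\cdot x}S(t)1_{\mathcal C}\,dx. \tag{6}$$
Indeed, (F1) bounds the growth rate from above. For the lower bound, use the eigenfunction if $\lambda(q)>m$, and $\Phi_q(t)1\ge e^{\int_0^ta}$ otherwise. Thus $\lambda$ is convex in $q$, and is monotone and continuous in $a$. It is superlinear because $\lambda(q)\ge\int e^{-q\cdot y}k(y)\,dy+\min a$.

For $\gamma=(\tau,\ell)\in\Gamma$ and a solution $u$, put $\iota(\gamma)=\inf_{\mathcal C+\ell}u(\tau,\cdot)$. For $\tau>0$, put
$$\pi(\gamma)=\inf_{\mathcal C+\ell}S(\tau)1_{\mathcal C}>0.$$
Clearly $\pi(\gamma+\gamma')\ge\pi(\gamma)\pi(\gamma')$.

**Lemma 4.**

(a) *If $\alpha<\lambda(q)$, then $\sup_\gamma\pi(\gamma)e^{q\cdot\ell-\alpha\tau}=\infty$.*

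(b) *There is $\sigma_\gamma>0$ such that every solution satisfies $\iota(\gamma'+\gamma)\ge\frac12\pi(\gamma)\min(\iota(\gamma'),\sigma_\gamma)$.*

(c) *If $\mathbf v\cdot q<\lambda(q)$ for all $q$, there are $\gamma$ with $\pi(\gamma)\ge2$ and $\ell/\tau$ arbitrarily close to $\mathbf v$.*

*Proof.* (a) We have $\int e^{(|q|+1)|x|}S(\tau)1_{\mathcal C}\le Ce^{C\tau}$. So for large $L$, the region $|x|>L\tau$ is negligible in (6). One of the remaining $O(\tau^N)$ cells satisfies $e^{q\cdot\ell}\int_{\mathcal C+\ell}S(\tau)1_{\mathcal C}\ge e^{(\lambda(q)-o(1))\tau}$. Apply Lemma 1 over one more period.

(b) The solution with datum $\sigma1_{\mathcal C}$ is at most $\sigma e^{C\tau}$ up to time $\tau$. At time $\tau$ it is therefore at least $\exp(-C\tau\sigma e^{C\tau})\,\sigma S(\tau)1_{\mathcal C}$. Take $\sigma$ small and compare.

(c) Let $V_\gamma=(\ell-\tau\mathbf v,\log\pi(\gamma))\in\mathbb R^{N+1}$. Suppose $(0,1)$ is not in the convex cone generated by these vectors. By separation, there is $(q,\beta)\ne0$ with $\beta\ge0$ and $(q,\beta)\cdot V_\gamma\le0$ for all $\gamma$. The case $\beta=0$ is impossible because $\ell$ is arbitrary. The case $\beta>0$ contradicts (a).

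Hence $(0,1)=\sum s_iV_{\gamma_i}$, a finite sum with $s_i>0$. The vector $\gamma=\sum\lfloor ns_i\rfloor\gamma_i$ has $\log\pi(\gamma)\ge n-C$ and $|\ell-\tau\mathbf v|\le C$. Let $n\to\infty$. ∎

For $\alpha\ge m$ define
$$R_\alpha h(t,x)=\int_0^\infty e^{-\alpha s+\int_{t-s}^ta(\cdot,x)}h(t-s,x)\,ds .$$
The kernel is $\asymp e^{-(b(x)+\alpha-m)s}$. For $\alpha>m$, the operator $R_\alpha$ inverts $\partial_t+\alpha-a$ on periodic functions.

**Lemma 5.** *If $q\in D$ and $\alpha>m$, there is a positive continuous periodic $h$ with $K_qR_\alpha h\le h$. If $D\ne\emptyset$, then $1/b\in L^1(\mathcal C)$, and in particular $|Z|=0$.*

*Proof.* By (F1), Duhamel's integral from $-\infty$ gives a positive periodic solution of $\psi_t+\alpha\psi=K_q\psi+a\psi+1$. Take $h=K_q\psi+1$, so that $R_\alpha h=\psi$.

On a ball $B$ of radius $r_0/4$ we obtain
$$\inf_{\mathbb R\times B}h\gtrsim\Big(\inf_{\mathbb R\times B}h\Big)\int_B\frac{dx}{b+\alpha-m},$$
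uniformly in $\alpha$. Cancel the infimum and let $\alpha\downarrow m$. ∎

## 3. The obstruction

In this section $m>0$. The function $u$ is either an entire solution, or a solution of the Cauchy problem extended by zero to $t<0$.

**Lemma 6.** *There are $\delta_0\in(0,\min p)$ and $C$ such that, if $\bar a(x)\ge m/2$ and $u(t_0,x)\le\delta_0$, then*
$$\int_{-\infty}^{t_0}e^{\bar a(x)(t_0-s)}Ku(s,x)\,ds\le C .$$

*Proof.* Let $\alpha=\bar a(x)$ and $y(t)=u(t,x)e^{-\int_0^t(a-\bar a)}\asymp u(t,x)$. For some $C_1\ge m$, as long as $y\le1$,
$$y'\ge C_1^{-1}Ku+\alpha y-C_1y^2 .$$
Choose $\delta_0$ so that $y(t_0)\le m/(4C_1)$. At that level $y'>0$, so $y\le m/(4C_1)$ at all earlier times. There $Y=y/(\alpha-C_1y)$ satisfies $0\le Y\le1/C_1$ and
$$Y'\ge\alpha Y+(C_1m)^{-1}Ku.$$
Integrate this inequality. ∎

Let $\Omega\subset\mathbb R^N$ be open. In the Cauchy case assume $u(0,\cdot)=0$ on $\Omega$. Call $\theta:\Omega\to\mathbb R$ an **arrival time** if there is $L$ such that, for each $x\in\Omega$,
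$$u(\theta(x),x')\le\delta_0\ \text{ for some }x'\in Z\cap B_L(x),\qquad\int_{B_L(x)}u(\theta(x),y)\,dy\ge\frac1L. \tag{7}$$
Let $h_D(x)=\max_{q\in D}q\cdot x$.

**Proposition 7.** *Suppose $D\ne\emptyset$ and $\theta$ is an arrival time on $\Omega$. There are $\eta,R_0>0$ such that every ball $B_R(x)\subset\Omega$ with $R\ge R_0$ contains a point $y$ with*
$$m(\theta(x)-\theta(y))>h_D(x-y)+\eta R .$$

*Proof.* For $\varphi\ge0$, define the $T$-periodic function
$$\varphi^\sharp(t,y)=\sum_{n\in\mathbb Z}e^{-m(t+nT)}\varphi(t+nT,y),$$
and let $H=(Ku)^\sharp=Ku^\sharp$.

*Step 1: two-sided bounds.* For each fixed $R'$, uniformly in $t\in\mathbb R$, $x\in\Omega$ and $|y-x|\le R'$,
$$H(t,y)\asymp e^{-m\theta(x)},\qquad\mathcal N^\sharp(t,y)\gtrsim e^{-m\theta(x)}. \tag{8}$$
For the upper bound, Lemma 1 gives $Ku(t,y)\lesssim Ku(t+s,x')$ for $1\le s\le1+T$. Therefore
$$H(t,y)\lesssim\int_{\mathbb R}e^{-ms}Ku(s,x')\,ds\lesssim e^{-m\theta(x)}.$$
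Here we used Lemma 6 for $s\le\theta(x)$ and the boundedness of $u$ for $s\ge\theta(x)$.

For the lower bounds, (7) and Lemma 1 give $u\gtrsim1$ on $[\theta(x)+1,\theta(x)+1+T]\times B_{R'+r_0}(x)$.

In particular, $\mathcal N^\sharp\ge2\epsilon H$ on $\mathbb R\times\Omega$ for some $\epsilon\in(0,1/2)$.

*Step 2: a strict subsolution.* Since $H$ is finite, $u^\sharp(0,y)<\infty$ for a.e. $y\in\Omega$. For such $y$ we have $e^{mnT}u(-nT,y)\to0$. Duhamel's formula therefore holds from $-\infty$ without a boundary term:
$$u(t,y)+\int_{-\infty}^te^{\int_s^ta}\mathcal N(s,y)\,ds=\int_{-\infty}^te^{\int_s^ta}Ku(s,y)\,ds .$$
Applying $\sharp$ gives $u^\sharp+R_m\mathcal N^\sharp=R_mH$, and the right side is finite off the null set $Z$. So $u^\sharp\le(1-2\epsilon)R_mH$ a.e. in $\Omega$. At each $y$ with $B_{r_0}(y)\subset\Omega$ we get
$$H\le(1-2\epsilon)KR_mH .$$
By (8), at such points,
$$K(R_m-R_\alpha)H\lesssim H\cdot K\Big(\frac1b-\frac1{b+\alpha-m}\Big).$$
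By Lemma 5, the last factor tends to zero uniformly as $\alpha\downarrow m$. Fix $\alpha>m$ so that the left side is at most $\epsilon H$. Then
$$H\le(1-\epsilon)KR_\alpha H\quad\text{wherever }B_{r_0}(y)\subset\Omega. \tag{9}$$

*Step 3: iteration.* Suppose the conclusion fails for a ball $B_R(x)$. Let $D_\eta\subset D$ be a finite $\eta$-net. By (8), for $y\in B_R(x)$,
$$H(t,y)\lesssim e^{-m\theta(x)}e^{2\eta R}\sum_{q\in D_\eta}e^{q\cdot(x-y)} .$$
Lemma 5 gives $(KR_\alpha)^ne^{-q\cdot y}\le C_qe^{-q\cdot y}$ for all $n$ and all $q\in D$. Iterate (9) $n=\lfloor R/r_0\rfloor$ times at $x$ and use (8):
$$1\le C_\eta(1-\epsilon)^{\lfloor R/r_0\rfloor}e^{2\eta R}.$$
With $\eta=\epsilon/(4r_0)$, this is false for large $R$. ∎

**Proof of (1)⇒(3) in Theorem 1.** At time $0$ a front lies above a front-like datum, so (F4) gives $c\ge c^*$. Suppose $m>0$ and $q=m\xi/c\in D$. For large $C$, the function $\theta(x)=x\cdot\xi/c-C$ is an arrival time on $\mathbb R^N$. But
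$$m(\theta(x)-\theta(y))=q\cdot(x-y)\le h_D(x-y),$$
which contradicts Proposition 7. ∎

*Remark.* Fronts cannot be recovered by ignoring a null set of $x$. The first condition in (7) was used only through the integral bound of Lemma 6. By continuity of $Ku$ and Fatou's lemma, that bound passes from nearby points to $x'\in Z$.

**Proof of Theorems 5(b) and 6.** In both theorems $m>0$ and $D\ne\emptyset$. Suppose $u$ is not a.e. zero and has no spikes. Then there is $L$ such that
$$x'\in Z,\ \ u(t,x')\ge\delta_0\quad\Longrightarrow\quad\int_{B_L(x')}u(t,y)\,dy\ge1/L. \tag{10}$$
For each $x'\in Z$ we have $u(t,x')>\delta_0$ for all large $t$. Otherwise Lemma 6 gives $Ku(\cdot,x')\equiv0$, and Lemma 1 gives $u=0$ a.e.

Suppose $u$ is entire and $u(\cdot,x')>\delta_0$ on all of $\mathbb R$ for some $x'\in Z$. By (10) and Lemma 1, $u(-nT,\cdot)\gtrsim1$ on $B_1$ for all $n$. Then (F3) and (F4) give $u\equiv p$.

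In every other case, choose for each $x$ a nearest point $x'\in Z$ and a time $\theta(x)$ with $u(\theta(x),x')=\delta_0$. By (10), this is an arrival time. Its domain $\Omega$ is $\mathbb R^N$ for an entire solution, a half-space for front-like data, and the exterior of a ball for compactly supported data.

*Theorem 5(b).* As $x\cdot\xi\to\infty$ we have $\theta(x)\to\infty$, and (F4) gives $\theta(x)=x\cdot\xi/c^*+o(x\cdot\xi)$. Since $c^*\notin\mathcal S(\xi)$, we have $m\xi/c^*\in D$. Balls $B_R(x)$ with $x\cdot\xi=2R\to\infty$ then contradict Proposition 7.

*Theorem 6.* Here $m\xi/c\in D$ for all $\xi$ and all $c\ge c^*(\xi)$. Hence $0\in\operatorname{int}D$, and $mq/\lambda(q)\in D$ for every $q$. It follows that $h_D(\mathbf v)<m$ implies $\mathbf v\cdot q<\lambda(q)$ for all $q$.

Fix $\eta'>0$. By Lemma 4(c), there are finitely many $\gamma=(\tau,\ell)$ with $\pi(\gamma)\ge2$ such that each point of the compact set $\{h_D=m\}$ is within $\eta'$ of some $\ell/\tau$.

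Let $B_{2R}(x)\subset\Omega$ and $y\in B_R(x)$. Write $x-y=t\mathbf v$ with $h_D(\mathbf v)=m$ and $0\le t\lesssim R$. Choose the corresponding $\gamma$ and put $j=\lfloor t/\tau\rfloor$.

By (7) and Lemma 1, $u\gtrsim1$ on the cell containing $y$ at some time in $T\mathbb Z\cap[\theta(y)+1,\theta(y)+1+T]$. Lemma 4(b) carries a fixed positive lower bound along all multiples of $\gamma$. By (8),
$$\theta(y+j\ell)\le\theta(y)+j\tau+C_{\eta'} .$$
Also $|y+j\ell-x|\le\eta't+C_{\eta'}$, and (8) shows that $|\theta(y_1)-\theta(y_2)|\lesssim1+|y_1-y_2|$ in $B_{2R}(x)$. Therefore
$$m(\theta(x)-\theta(y))\le h_D(x-y)+C\eta'R+C_{\eta'} .$$
For small $\eta'$ and large $R$, this contradicts Proposition 7.

Finally, a transition front has no spikes. Indeed, each point where $u\ge\delta_0$ lies within a bounded distance of a unit ball on which $u\ge p/2$. ∎

## 4. Regular speeds: existence and uniqueness

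Fix a regular speed $c$ and let $\mu=\mu_c$. Let $\phi_\nu$ be the eigenfunction for $q=\nu\xi$, analytic for $\nu$ near $\mu$. Then $v=e^{-\mu z}\phi_\mu$ solves (2). Define
$$\mathcal Lw=v^{-1}(\partial_t-K-a)(vw)=w_t-\int J(t,x,y)\,[w(t,y)-w(t,x)]\,dy,$$
where $J=k(y-x)v(t,y)/v(t,x)\asymp k(y-x)$. The operator $\mathcal L$ commutes with translations by $\Gamma$.

The functions $E_\eta=e^{-\eta z}\phi_{\mu+\eta}/\phi_\mu$ satisfy
$$\mathcal LE_\eta=\beta(\eta)E_\eta,\qquad\beta(\eta)=c(\mu+\eta)-\lambda((\mu+\eta)\xi). \tag{11}$$

If $c>c^*$, convexity gives $\beta(\eta)>0$ for small $\eta>0$. In this case put $\zeta=1$.

If $c=c^*$, then $\beta(\eta)=-d\eta^2+O(\eta^3)$ for some $d$. Write $\phi_{\mu+\eta}/\phi_\mu=1-\eta\chi_1+\eta^2\chi_2+\cdots$ and put $\zeta=z+\chi_1$. Expanding (11) gives
$$\mathcal L\zeta=0,\qquad\mathcal L(z^2/2+\chi_1z+\chi_2)=-d. \tag{12}$$
We claim $d>0$. The periodic function $\chi=\chi_1^2/2-\chi_2$ satisfies
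$$\mathcal L\chi=d-\tfrac12\int J\,[\zeta(t,y)-\zeta(t,x)]^2dy.$$
If $d\le0$, Lemma 1 applied to $v(\max\chi-\chi)$ shows that $\chi$ is constant. Then $\zeta(t,\cdot)$ is constant, which is false.

Fix a small $\varepsilon\in(0,\mu/2)$, and write $E=E_\varepsilon$ and $\beta=\beta(\varepsilon)$. Thus $\beta>0$ if $c>c^*$, and $\beta<0$ if $c=c^*$.

**Lemma 8.**

(a) *Let $Q$ be bounded with $\mathcal LQ\le0$ in the slab $\{(t,x)\in\mathbb R^{1+N}:z_1<z<z_2\}$. Suppose $Q\le0$ for $z\in[z_1-r_0,z_1]\cup[z_2,z_2+r_0]$. Then $Q\le0$ in the slab.*

(b) *Let $u_1,u_2$ be entire solutions and $0<\kappa\le1$. If $(\kappa u_1-u_2)_+=o(v\zeta)$ uniformly as $z\to+\infty$, then $\kappa u_1\le u_2$.*

*Proof.* (a) Let $\Psi=E$ if $c>c^*$, and $\Psi=C-E$ with $C$ large if $c=c^*$. Near the slab, $\Psi\asymp1$ and $\mathcal L\Psi\ge\delta\Psi$ for some $\delta>0$. Comparison gives $Q\le Ce^{-\delta(t-t_0)}\Psi$ for $t\ge t_0$. Let $t_0\to-\infty$.

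(b) The function $Q=(\kappa u_1-u_2)_+/v$ satisfies $\mathcal LQ\le0$ and tends to $0$ as $z\to-\infty$. Given $\delta>0$, choose $z_1$ such that $Q\le\delta$ for $z\le z_1$. Choose $C\ge0$ with $\zeta+C>0$ for $z\ge z_1-r_0$. For each $\delta'>0$, part (a) on long slabs gives $Q\le\delta+\delta'(\zeta+C)$ for $z\ge z_1$. Let $\delta'\to0$, and then $\delta\to0$. ∎

### 4.1 Proof of Theorem 4(a)

Fix $A>0$ and take $B$ large. For $c>c^*$, set
$$\overline u=\min(M,Av),\qquad\underline u=Av(1-BE)_+ .$$
For $c=c^*$, set $\overline u=M$ and $\underline u=0$ in $\{z<0\}$, and in $\{z\ge0\}$ set
$$\overline u=\min(M,Av(\zeta+B)),\qquad\underline u=Av(\zeta-B+E)_+ .$$
In the second case $\overline u=M$ for $z\le r_0$. So $\overline u$ is a supersolution in both cases.

The function $\underline u\le\overline u$ is positive only where $z$ is large. It is a subsolution there because $CA^2v\le AB\beta E$ in the first case, and $CA^2v(1+z)^2\le A|\beta|E$ in the second.

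The solutions started at time $-n$ from $\underline u$ and from $\overline u$ converge monotonically to entire solutions, one lower and one upper semicontinuous. Both are asymptotic to $Av\zeta$ as $z\to+\infty$. By Lemma 8(b) they coincide, so they define a continuous entire solution $u_A$. The same lemma gives
$$u_A\le u_{A'}\le\frac{A'}Au_A\quad(A\le A'),\qquad u_A(\cdot+\gamma)=u_{Ae^{-\mu z(\gamma)}}\quad(\gamma\in\Gamma). \tag{13}$$

For $P=(t,x)$, define $U_c(s,P)=u_A(P)$ with $A=e^{\mu(z(P)-s)}$. By (13), $U_c$ is continuous, nonincreasing in $s$ and periodic in $P$. Translating $P$ by $\Gamma$, we may keep $A$ in a compact subset of $(0,\infty)$. With (13), this makes the asymptotics as $s\to+\infty$ uniform. By monotonicity $U_c$ is bounded away from zero for $s\le0$. Lemma 2 then gives $U_c\to p$ uniformly as $s\to-\infty$. ∎

### 4.2 Proof of Theorem 4(b)

*Step 1: almost optimal decay.* Let $0<\nu<\mu$ with $c\nu>m$; all $\nu<\mu$ near $\mu$ qualify. Since $\lambda(\nu\xi)>c\nu$, Lemma 4(a) shows that $\pi(\gamma)e^{\nu z(\gamma)}$ is unbounded. Comparison with $v$ gives $\pi(\gamma)\lesssim e^{-\mu z(\gamma)}$. So there is $\gamma$ with
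$$z(\gamma)<0,\qquad\pi(\gamma)e^{\nu z(\gamma)}\ge2 .$$
Choose $z_0$ such that $\iota(\gamma')\le\sigma_\gamma$ whenever $z(\gamma')\ge z_0$. For such $\gamma'$, Lemma 4(b) shows that $\iota(\gamma')e^{\nu z(\gamma')}$ does not decrease when $\gamma$ is added to $\gamma'$. Adding $\gamma$ until $z<z_0$ gives $\iota(\gamma')e^{\nu z(\gamma')}\le C$ for all $\gamma'$.

By Lemma 1, $\int_{B_{r_0}(x)}u(t,y)\,dy\lesssim e^{-\nu z}$, so $Ku\lesssim e^{-\nu z}$. Since $c\nu>m$, the series $\sum_{n\ge0}e^{mnT}u(-nT,x)$ is locally integrable, and its terms tend to zero for a.e. $x$. For those $x$, Duhamel's formula shows that $u$ obeys the bound (5) with $F=Ku$. On the remaining null set, replace $u(\cdot,x)$ by $y_-$; the result still solves (1). Now (5) gives $u\le C_\nu e^{-\nu z}$ everywhere, for every such $\nu$.

Let $w=u/v$. It is bounded on each set $\{z\le L\}$, and for $z\ge0$,
$$w\le C_\eta e^{\eta z}\ \text{ for all }\eta>0,\qquad\mathcal Lw=-G,\qquad0\le G\lesssim e^{-\mu z/2}. \tag{14}$$

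*Step 2: a ratio limit.* Fix $\gamma\in\Gamma$ and $0<\kappa<1$, and let $\mathcal Tw=w(\cdot+\gamma)$. We claim that, uniformly,
$$\limsup_{z\to+\infty}(\kappa\mathcal Tw-w)\le0. \tag{15}$$
Put $\omega(t,x)=\int J(t,x,y)\,dy$ and
$$\mathcal Jw(t,x)=e^{-\int_{t-1}^t\omega}\,w(t-1,x)+\int_{t-1}^te^{-\int_s^t\omega}\int J(s,x,y)w(s,y)\,dy\,ds .$$
This operator on functions of $\mathbb R^{1+N}$ is Markov, meaning that it is positive and fixes constants. It has finite range and commutes with $\mathcal T$. By (14), $w=\mathcal Jw+O(e^{-\mu z/2})$ for large $z$.

Since $J\asymp k$, the operator $\mathcal J^n$ dominates a multiple of the convolution with density $1_{(0,1)}^{*n}(s)\,k^{*n}(y)$, where $s$ is the time lag. Let $\mathcal O$ be a fundamental box of $\Gamma$ such that $\mathcal O$ and $\mathcal O+\gamma$ lie in $\{t\le-1\}$. Let $\mathcal Bw(P)$ be the average of $w$ over $P+\mathcal O$. Then, for some $n$ and $\delta\in(0,1)$,
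$$\mathcal J^n=\delta\,\mathcal B\,\frac{1+\mathcal T}2+(1-\delta)\mathcal B', \tag{16}$$
where $\mathcal B'$ is Markov, has finite range and commutes with $\mathcal T$. Consequently
$$\mathcal J^{nl}=\sum_{j=0}^l\binom lj\delta^j(1-\delta)^{l-j}\mathcal M_{j,l}\Big(\frac{1+\mathcal T}2\Big)^j,$$
where the $\mathcal M_{j,l}$ are Markov operators of range $O(l)$ that commute with $\mathcal T$.

In $(\kappa\mathcal T-1)(\frac{1+\mathcal T}2)^j$, the coefficient of $\mathcal T^{i+1}$ is $2^{-j}\big[\kappa\binom ji-\binom j{i+1}\big]$. It is positive only if $i>(j-\kappa)/(1+\kappa)$. Since $1/(1+\kappa)>1/2$, the binomial tail bound shows that the positive coefficients sum to at most $C\rho^j$, with $\rho<1$.

At a point $P$ with $z=z(P)$ large, take $l=\lfloor z/C'\rfloor$. Choose $C'$ so large that all points involved have $z$-coordinate in $[z/2,2z]$. Then (14) gives
$$(\kappa\mathcal Tw-w)(P)\le C_\eta(1-\delta+\delta\rho)^le^{2\eta z}+Cze^{-\mu z/4}.$$
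For small $\eta$ this proves (15).

*Step 3: uniformity in the translation.* Let $\Theta=E$ if $c>c^*$. Let $\Theta=C_0-E$ if $c=c^*$, with $C_0$ such that $\Theta\ge1$ for $z\ge-r_0$. In both cases $\mathcal L\Theta=|\beta|E\gtrsim G$ for $z\ge0$.

Suppose $|z(\gamma)|\le L$. Then $Q=\kappa\mathcal Tw-w$ satisfies $\mathcal LQ\le G$, and $Q\le C_L$ for $-r_0\le z\le0$. These bounds do not depend on $\kappa$ or on the length of $\gamma$. By (15) and Lemma 8(a) on long slabs, $Q\le C_L\Theta+\delta'$ in $\{z\ge0\}$ for every $\delta'>0$. Let $\delta'\to0$ and $\kappa\to1$, and apply the result also to $-\gamma$:
$$|w(\cdot+\gamma)-w|\le C_L\,\vartheta(z)\qquad\text{for }z\ge L,\ |z(\gamma)|\le L. \tag{17}$$
Here $\vartheta(z)=e^{-\varepsilon z}$ if $c>c^*$, and $\vartheta=1$ if $c=c^*$.

*Step 4: exact asymptotics.* For large $R$, restrict $w$ to a fundamental box meeting $\{z=R\}$, and let $w_R$ be the periodic extension. By (17), $w-w_R=O(\vartheta(R))$ on any slab of fixed width around $\{z=R\}$.

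Take $n$ from (16) with $\gamma=0$. Then $w_R=\mathcal J^nw_R+O(\vartheta(R))$ on the box, and hence everywhere by periodicity. Since $\mathcal Bw_R$ is constant,
$$\operatorname{osc}w_R\le(1-\delta)\operatorname{osc}w_R+C\vartheta(R).$$
So there are numbers $W(R)\ge0$ with $w=W(R)+O(\vartheta(R))$ for $|z-R|\le r_0+1$.

If $c>c^*$, it follows that $w$ tends uniformly to a constant $A\ge0$.

If $c=c^*$, it follows that $W(R)=O(R)$. Lemma 8(a) in $\{0<z<R\}$ gives $|w-W(R)\zeta/R|\le C\Theta$, with $C$ independent of $R$. Letting $R\to\infty$ along a subsequence gives $w=A\zeta+O(1)$ for $z\ge0$, with $A\ge0$.

In both cases, Lemma 8(b) shows that $u=0$ if $A=0$, and $u=u_A$ otherwise. ∎

## 5. Regular speeds: the Cauchy problem

When $c=c^*$, associate with a smooth function $F(t,z)$ the corrected function $\widetilde F=F+\chi_1F_z+\chi_2F_{zz}$. Then
$$\mathcal L\widetilde F=F_t-dF_{zz}+O\Big(|F_{tz}|+|F_{tzz}|+\sup_{|z'-z|\le r_0}|F_{zzz}(t,z')|\Big). \tag{18}$$
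Indeed, by (12) this is exact for quadratic polynomials in $z$. In general, subtract the quadratic Taylor polynomial in $z$ at the point considered.

### 5.1 Proof of Theorem 4(c)

Let $u_1=U_c(z,t,x)$, let $0<\kappa<1$, and put
$$Q=\frac{(\kappa u-u_1)_++(\kappa u_1-u)_+}{v}.$$
Then $\mathcal LQ\le0$ and $Q(0,\cdot)\le C_\kappa e^{-\mu|z|}$.

If $c>c^*$, comparison gives $Q\lesssim e^{-\beta t}E$.

If $c=c^*$, let $F=t^{-1/10}(1+z^2/(10dt))^{-1}$. Direct computation gives $F_t-dF_{zz}\ge F/(10t)$, and the error in (18) is $O(t^{-3/2}F)$. Replace $F(t,z)$ by $F(t+t_0,z)$ with $t_0$ large. Then $\widetilde F\asymp F$ is a supersolution, so $Q\lesssim t^{-1/10}$.

As $\kappa$ is arbitrary, in both cases $u-u_1\to0$ uniformly on each set $\{z\ge-R\}$.

By Lemma 1, $u(T,\cdot)$ is bounded away from zero on each half-space $\{x\cdot\xi\le C\}$. Far ahead, $u(T,\cdot)\gtrsim u(0,\cdot)\gtrsim u_1(T,\cdot)$. Hence $u\ge\sigma u_1$ for $t\ge T$, for some $\sigma\in(0,1)$. Lemma 2 now handles the region $\{z\le-R\}$. ∎

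### 5.2 Proof of Theorem 5(a)

Let $c=c^*$, $r=3/(2\mu)$, $\hat z=z+r\log t$ and $y=\hat z/\sqrt t$. Note that $t^{-3/2}v=e^{-\mu\hat z}\phi_\mu$.

*Barriers.* Put
$$G_0=ye^{-y^2/(4d)},\qquad G_1=ye^{-y}-BG_0,\qquad F^\pm=t^{-1}G_0(y)\pm t^{-5/4}G_1(y).$$
We have $-G_0-\frac y2G_0'-dG_0''=0$ and
$$G_2:=-\tfrac54G_1-\tfrac y2G_1'-dG_1''=e^{-y}\Big(2d-(d+\tfrac74)y+\tfrac12y^2\Big)+\tfrac B4G_0 .$$
For $B$ large, and then $y_0>0$ small, $G_2\gtrsim(1+y^2)e^{-y}$ on $[-y_0,\infty)$. Since $\partial_ty=-y/(2t)+rt^{-3/2}$, formula (18) gives there
$$\mathcal L\widetilde F^\pm=\pm t^{-9/4}G_2+O\big(t^{-5/2}(1+y^2)e^{-y}\big).$$
Hence, for large $t$ and $y\ge-y_0$,
$$\pm\mathcal L\widetilde F^\pm\ge0,\qquad t^{3/2}|\widetilde F^\pm|\lesssim1+|\hat z|,\qquad|\widetilde F^\pm-F^\pm|\lesssim t^{-3/2}(1+|y|)e^{-y}.$$
For bounded $\hat z$ we also have $t^{3/2}\widetilde F^\pm=\hat z+\chi_1+o(1)$ as $t\to\infty$.

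For $y\ge0$ and large $t$, $F^+\ge\frac12t^{-1}G_0+t^{-5/4}ye^{-y}$. So we can fix $z_1\ge\|\chi_1\|_\infty+r_0+2$ such that $\widetilde F^+>0$ for $\hat z\ge z_1$ and large $t$. Below, $t\ge t_0$ with $t_0\in T\mathbb N$ large.

*Upper bound.* Enlarge $M$ so that $u\le M$. Let $\overline u=M$ for $\hat z\le z_1$, and $\overline u=\min(M,Av\widetilde F^+)$ otherwise. For large $A$ it equals $M$ for $\hat z\le z_1+r_0$, so it is a supersolution. Some lattice translate of $u(0,\cdot)$ lies below $\overline u(t_0,\cdot)$. Therefore
$$u\lesssim(1+\hat z_+)e^{-\mu\hat z}\qquad(t\ge1). \tag{19}$$

*Lower bound.* Let $\underline w=\widetilde F^-+\delta t^{-3/2-r\varepsilon}E$. For small $\delta>0$, it is negative for $-z_1\le\hat z\le-z_1+r_0$. For $\hat z\ge-z_1$, since $\beta<0$,
$$-\mathcal L\underline w\gtrsim\delta t^{-3/2}e^{-\varepsilon\hat z},\qquad v\underline w^2\lesssim t^{-3/2}(1+|\hat z|)^2e^{-\mu\hat z}.$$
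Thus $\underline u=\sigma v\,\underline w_+1_{\{\hat z\ge-z_1\}}$ is a subsolution of (1) for small $\sigma$.

If $\sqrt{t_0}>1/\varepsilon$, the term $-t^{-5/4}ye^{-y}$ dominates $\underline w$ for large $\hat z$ at time $t_0$. So $\underline u(t_0,\cdot)$ is supported in a half-space $\{x\cdot\xi\le C\}$. On that half-space $u(t_0,\cdot)$ is bounded away from zero, by Lemma 1. For small $\sigma$, comparison gives $u(t,x)\ge\underline u(t,x+\ell)$ for all $\ell\in\Lambda$ with $\ell\cdot\xi\ge0$.

For each fixed $L$ and large $t$, $\underline u\gtrsim1$ on $\{z_1\le\hat z\le z_1+L\}$. Varying $\ell$, we obtain
$$u\gtrsim1\qquad\text{for }\hat z\le z_1\text{ and large }t. \tag{20}$$

*Convergence.* It suffices to treat a subsequence of any sequence $P_n=(t_n,x_n)$ with $t_n\to\infty$. If $|\hat z(P_n)|\to\infty$, the claim follows from (19), (20) and Lemma 2.

Otherwise, along a subsequence, choose $\gamma_n\in\Gamma$ with $P_n-\gamma_n$ bounded and $\hat z(\gamma_n)\to s_0$. Let $u_n=u(\cdot+\gamma_n)$. The functions $Ku_n$ are uniformly Lipschitz, so we may assume that they converge locally uniformly. By (3),
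$$\partial_t|u_n-u_j|\le a|u_n-u_j|+|Ku_n-Ku_j| .$$
Integrate from time $-\tau$ and use (19), with $0<\nu<\mu$ such that $c\nu>m$. On every compact set,
$$\limsup_{n,j\to\infty}\ \sup|u_n-u_j|\lesssim e^{(m-c\nu)\tau}.$$
Letting $\tau\to\infty$ shows that $u_n$ converges locally uniformly to a continuous entire solution.

The limit satisfies (19) and (20) with $z+s_0$ in place of $\hat z$. By Theorem 4(b), it equals $U_{c^*}(z+s_0+s,t,x)$ for some $s$. The same two bounds give $|s|\le C$, independently of the sequence. ∎

## 6. Nonregular speeds

We now prove Theorem 3 and finish Theorem 1. The implication (2)⇒(1) is trivial, and Theorem 4(a) gives (3)⇒(2) for regular speeds. So let $c\ge c^*$ be nonregular. Then $D\ne\emptyset$ and $|Z|=0$. We must construct a pulsating front if $m\le0$, and the profile of Theorem 3 if $m>0$.

*Approximation.* Choose $\rho\in C^1([0,\infty))$ with $(1-s)_+\le\rho(s)\le1$ and $\rho(s)=1-s$ on $[0,1/2]$. Put $f_n=f-\rho(nb)/n$. The corresponding mean $\bar a_n$ attains its maximum on an open set, so $D_n=\emptyset$ by Lemma 5. Also $c_n^*\le c^*$.

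For large $n$, Theorem 4(a) therefore gives fronts $u_n^s=U_n(z+s,t,x)$ of speed $c$ for $f_n$. Their periodic states are bounded below uniformly, by comparison with $f-\epsilon$ for a small fixed $\epsilon$. We may thus normalize
$$\int_{\mathcal C}u_n^0(0,x)\,dx=\sigma$$
with a small fixed $\sigma>0$.

The functions $Ku_n^s$ are uniformly Lipschitz in $(t,x)$ and nonincreasing in $s$. By Helly's theorem and a diagonal argument, along a subsequence $Ku_n^s\to F^s$ locally uniformly, for every $s$.

Let $u^s$ be the least solution $y_-$ of (4) with $F=F^s$. It is nonincreasing in $s$, and $u^s(\cdot+\gamma)=u^{s+z(\gamma)}$. Hence $U(s,P)=u^{s-z(P)}(P)$ is measurable, nonincreasing in $s$ and periodic in $P$. We claim
$$u_n^s(t,\cdot)\to u^s(t,\cdot)\quad\text{in }L^1_{\rm loc}. \tag{21}$$

If $m\le0$, every subsequential limit of $u_n^s(\cdot,x)$ is an entire solution of (4). Lemma 3 then gives pointwise convergence.

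Let $m>0$, so that $c>0$. The proof of Lemma 6 applies to $f_n$ with uniform constants, at points where $\bar a_n\ge m/2$. If $\sigma$ is small, the normalization provides $x_n\in\mathcal C$ with $\bar a(x_n)>3m/4$ and $u_n^0(0,x_n)\le\delta_0$. Lemmas 6 and 1 give $\int_{\mathcal C}u_n^0(t,\cdot)\lesssim e^{mt/2}$, uniformly in large $n$.

Now fix $\alpha\in(m/2,m)$. By the last bound, at a sufficiently negative time independent of $n$, there is a point of $\mathcal C$ where $\bar a>(\alpha+m)/2$ and $u_n^0\le\delta_0$. Applying Lemmas 6 and 1 again gives, for large $n$,
$$\int_{B_R}u_n^s(t,x)\,dx\le C_{\alpha,R,s}\,e^{\alpha t}.$$
Here general $s$ reduces to $s=0$ by monotonicity and time translation. With (5), this implies, for $\alpha'<\alpha$,
$$u^s(t,x)\lesssim e^{\alpha t}\qquad\text{on }B'=B_R\cap\{\bar a\le\alpha'\}. \tag{22}$$
By (3),
$$\partial_t|u_n^s-u^s|\le a|u_n^s-u^s|+|Ku_n^s-F^s|+M/n.$$
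Integrating from time $-\tau$ gives $\limsup_n\int_{B'}|u_n^s-u^s|(t,x)\,dx\lesssim e^{(\alpha'-\alpha)\tau}$. Let $\tau\to\infty$. Since $\alpha'$ can be taken arbitrarily close to $m$ and $|Z|=0$, (21) follows.

By (21), $Ku^s=F^s$. So each $u^s$ solves (1), and the normalization passes to the limit. Lemma 1, periodicity and monotonicity give $U\gtrsim1$ for $s\le-C$. Lemma 2 gives $U\to p$ uniformly as $s\to-\infty$.

*The case $m\le0$.* The limit $U(+\infty,\cdot)$ is a periodic solution with mass at most $\sigma$ in $\mathcal C$ at time $0$. If it were not a.e. zero, Lemma 1 and (F3) would make it equal to $p$, which is impossible for small $\sigma$. Hence $F^s\to0$ locally uniformly as $s\to+\infty$.

Suppose $U$ does not tend to $0$ uniformly. Then a sequence $u^{s_j}(\cdot,x_j)$, with $s_j\to\infty$ and $x_j$ convergent, tends to a nonzero entire solution of (4) with $F=0$. This contradicts Lemma 3. So $U$ is a pulsating front, and Theorem 1 is proved.

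*The case $m>0$.* Estimate (22), periodicity and monotonicity give uniform decay away from $Z$. By (3) and (22), the ODE solutions defining $y_-$ converge locally uniformly off $Z$. So $u^s$ is continuous there.

Suppose $u^s(t_0,x_0)\le\delta_0$ for some $x_0\in Z$. Then $u^s(t_0+\tau,x_0+\ell)\le\delta_0$ for all $(\tau,\ell)\in\Gamma$ with $\ell\cdot\xi\ge c\tau$. Together with the limit at $-\infty$, this gives an arrival time $\theta(x)=x\cdot\xi/c+O(1)$. Since $m\xi/c\in D$, that contradicts Proposition 7.

Hence $u^s>\delta_0$ on $\mathbb R\times Z$. By Lemma 3, $y_-=y_+$ there, and semicontinuity shows that $u^s$ is continuous at those points. Finally, $F^s\to0$ as $s\to+\infty$. So for $x\in Z$, the limit $U(+\infty,\cdot,x)\ge\delta_0$ solves $\omega'=\omega g(t,x,\omega)$. This proves Theorem 3. ∎

## 7. Proof of Theorem 2

**(a)** The first assertion follows from Lemma 5 and Theorem 1.

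For the second, suppose $c^*\notin\mathcal S(\xi)$. Then $m>0$ and $\lambda(\mu_0\xi)=m$ for $\mu_0=m/c^*$. For $\mu\in(\mu_0,\mu_0+1]$ we have
$$\delta:=\lambda(\mu\xi)-m\ge c^*(\mu-\mu_0)>0,$$
and convexity gives $\partial_\mu\lambda(\mu\xi)\ge c^*$.

After time reversal, the adjoint eigenvalue problem has the same form, with data $k(-\cdot)$, $-q$ and $a(-t,x)$. It has the same $m$ and, by (6) and duality, the same $\lambda$. So there are positive direct and adjoint eigenfunctions $\phi,\phi^*$. Normalize them by $\max_t\int_{\mathcal C}\phi=\max_t\int_{\mathcal C}\phi^*=1$.

Lemma 1, applied to the corresponding exponential solutions, gives $\phi,\phi^*\gtrsim1$ uniformly in $\mu$. Hence
$$\phi=R_{m+\delta}K_{\mu\xi}\phi\gtrsim(b+\delta)^{-1},$$
and likewise for $\phi^*$. Differentiate the eigenvalue equation in $\mu$ and pair it with $\phi^*$ over a period cell:
$$c^*\int_{\mathcal C}\frac{dx}{(b+\delta)^2}\lesssim\partial_\mu\lambda\iint\phi\phi^*=\iint\phi^*(\partial_\mu K_{\mu\xi})\phi\lesssim1 .$$
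Letting $\mu\downarrow\mu_0$ gives $1/b\in L^2(\mathcal C)$.

The statements about dimension follow from $b(x)\lesssim|x-x_0|^2$ near any $x_0\in Z$.

**(b)** Here $b=B\sum_i\sin^2(\pi x_i)$ and $a=m-b$. The function $\lambda-m$, the set $D$ and the eigenfunctions do not depend on $m$. By simplicity, the eigenfunctions do not depend on $t$.

We use the following criterion: *if $h>0$ is continuous and $\Lambda$-periodic and $K_q(h/b)\le h$, then $q\in D$.* Indeed, for every $\delta>0$, the function $\psi=h/(b+\delta)$ satisfies $(K_q+a)\psi\le(m+\delta)\psi$, so $\lambda(q)\le m+\delta$.

For $N\ge3$, fix $B$ so large that $K(1/b)\le1/2$. The criterion with $h=1$ shows that $0\in\operatorname{int}D$. Let $\mu_+=\max\{\mu:\mu\xi\in D\}>0$. By Theorem 1,
$$\mathcal S(\xi)=[c^*,m/\mu_+).$$
For $N=3,4$, this interval is nonempty by (a).

Let $N\ge5$, so that $1/b\in L^2(\mathcal C)$. Suppose $0<\operatorname{dist}(q,D)\le1$ and put $\delta=\lambda(q)-m$. Let $\phi$ be the eigenfunction with $\int_{\mathcal C}\phi=1$, and let $h=K_q\phi$. Then $h\asymp1$ by Lemma 1, and $h=K_q(h/(b+\delta))$. Therefore
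$$K_q(h/b)\le h+\delta K_q(h/b^2)\le(1+C_1\delta)h,$$
with $C_1$ independent of $q$ and $m$.

Put $s=m/(m+\delta)$, so that $\delta s=m(1-s)$. By Hölder's inequality,
$$K_{sq}(h^s/b)\le\big(K_q(h/b)\big)^s\big(K(1/b)\big)^{1-s}\le\big(e^{C_1m}/2\big)^{1-s}h^s .$$
If $C_1m\le\log2$, the criterion gives $mq/\lambda(q)\in D$. Taking $q=\mu\xi$ yields
$$\lambda(\mu\xi)\ge m\mu/\mu_+ \tag{23}$$
for $\mu_+<\mu\le\mu_++1$. Equality holds at $\mu_+$, so convexity extends (23) to all $\mu>\mu_+$. For $\mu\le\mu_+$ it follows from $\lambda\ge m$. Thus $c^*=m/\mu_+$, and $\mathcal S(\xi)=\emptyset$ for every $\xi$.

**(c)** Start from the example in (b) and fix $\xi$. Set
$$\kappa=\int e^{\mu_0\xi\cdot y}k(y)\,dy,\qquad\tilde k(y)=\kappa^{-1}e^{\mu_0\xi\cdot y}k(y),\qquad\tilde f=1+\frac{m-b}{\kappa}-u .$$
Then $\tilde\lambda(q)=\lambda(q-\mu_0\xi)/\kappa$, $\tilde m=m/\kappa$ and $\tilde D=D+\mu_0\xi$.

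For large $\mu_0$, the set $\{\mu:\mu\xi\in\tilde D\}$ is an interval $[\mu_1,\mu_2]$ with $0<\mu_1<\mu_2=\mu_++\mu_0$. Theorem 1 removes from $[\tilde c^*,\infty)$ exactly the interval $[c_1,c_2]=[\tilde m/\mu_2,\tilde m/\mu_1]$, and $\tilde c^*\le c_1$.

For $N=3,4$, part (a) gives $\tilde c^*<c_1$. For $N\ge5$ and small $m$, (23) and $\lambda\ge m$ give $\tilde\lambda(\mu\xi)\ge\tilde m\mu/\mu_2$ for all $\mu>0$. Hence $\tilde c^*=c_1$ and $\mathcal S(\xi)=(c_2,\infty)$. ∎
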